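# Effective spatial dimension of extremal black $p$-branes with many scalars and the minimal slope of the black-brane potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behavior at the extremal limit of black $p$-branes with any number of charges and scalars, without solving the field equations. Suppose that the scalar manifold is nonpositively curved and that the black-brane potential $V$ is log-convex, as holds for all exponential couplings and all symmetric cosets. The effective spatial dimension $\bar d$ and the critical exponents then depend only on the minimal slope $a_*=\frac12\inf|\nabla\ln V|$. For many dilatons, $a_*$ is the distance from the origin to the convex hull of the dilaton vectors. The correlation length of a probe scalar is derived, and its screening masses converge to those of an AdS black brane with $\bar d$ spatial dimensions. The world-volume law $S\propto T^p$ holds if and only if $\inf V>0$. We also obtain sharp bounds on the entropy and the heat capacity that need no convexity.

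---

The entropy of near-extremal D3-, M2- and M5-branes grows as $T^p$, like that of massless fields on the world volume, whereas that of a generic dilatonic brane does not [1]. Cai [2] explained this by treating the extremal limit as a critical point. He read off critical exponents from exact solutions, took the inverse surface gravity as the correlation length, and inferred an effective spatial dimension $\bar d$ from the scaling laws. It equals $p$ for non-dilatonic branes with $p\ge1$, and it depends on the coupling when there is one dilaton [2,3]. Exact solutions are also known for several charges whose dilaton vectors obey intersection rules or Toda conditions [4]. The one-dilaton exponent was later understood as a reduction from AdS space of non-integer dimension [5], and the exponents of ordinary extremal black holes were derived without reference to a particular metric [6].

For general couplings the radial equations are known [7], and regular extremal horizons are governed by the attractor mechanism [8], but no general solution is available. Recently Han, Wu and Lü [9] obtained master equations for the thermodynamic quantities and solved them for special couplings or as power series in the charges. To our knowledge, the extremal exponents have not been determined for general couplings when the scalars run away.

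In this Letter we determine them for every theory with a log-convex potential on a nonpositively curved scalar manifold. We first prove two inequalities that do not need this assumption. The second bounds the heat capacity by the slope of the potential on the horizon. Under the assumption we show that this bound is saturated at extremality, with the slope equal to its global infimum. We then obtain the critical exponents, prove the relation between correlation length and temperature that was assumed in Ref. [2], and find the exact condition for the law $S\propto T^p$.

Consider, in $D=d+p$ dimensions with $d\ge4$ and $p\ge0$, the action

$$
I=\frac1{16\pi}\int d^Dx\sqrt{-g}\left[R-2G_{ij}(\phi)\,\partial\phi^i\!\cdot\partial\phi^j-\frac{2}{(d-2)!}N_{IJ}(\phi)\,F^I\!\cdot F^J\right].\tag{1}
$$

Here $G$ is a smooth metric on the scalar manifold $\mathcal M$, and $N$ is smooth and positive definite. The $(d-2)$-forms are $F^I=Q^I\varepsilon_{d-2}$, where $\varepsilon_{d-2}$ is the volume form of the unit sphere and not all $Q^I$ vanish. Electric charges are included by Hodge duality. Define

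$$
V=N_{IJ}Q^IQ^J,\qquad a(\phi)=\tfrac12|\nabla\ln V|_G,\qquad a_*=\inf_{\mathcal M}a,\tag{2}
$$

$$
n=d-3,\qquad k^2=\frac{2n(p+1)}{D-2},\qquad a_c^2=\frac{2n^2}{D-2},\tag{3}
$$

$$
\nu(a)=\frac{2}{k^2+a^2}-\frac1n,\qquad \bar d(a)=\frac1{\nu(a)}-1=p+\frac{(D-2)\,a^2}{a_c^2-a^2}.\tag{4}
$$

Note that $2/k^2=1/n+1/(p+1)$. For one dilaton with $V=Q^2e^{-2a\phi}$ the slope is the constant $a$, and $\bar d(a)$ is the known result. At $p=0$ it is Eq. (33) of Ref. [2].

We study static, asymptotically flat black branes in the gauge of Ref. [7],

$$
ds^2=-e^{2A}(dx^0)^2+e^{2B}d\vec x_p^{\,2}+e^{2[A+pB+(n+1)C]}d\tau^2+e^{2C}d\Omega_{n+1}^2 .\tag{5}
$$

With $U=A+pB$ and $X=U+nC$, and with dots denoting covariant $\tau$-derivatives, the field equations are

$$
\begin{gathered}
\ddot A=\ddot B=\frac{k^2Ve^{2U}}{p+1},\qquad \ddot X=n^2e^{2X},\qquad \ddot\phi=\tfrac12e^{2U}\nabla_G V,\\
\frac{n+1}{n}\big(\dot X^2-n^2e^{2X}\big)-\frac{p}{p+1}(\dot A-\dot B)^2=\frac2{k^2}\big(\dot U^2+k^2|\dot\phi|_G^2-k^2Ve^{2U}\big).
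\end{gathered}\tag{6}
$$

Spatial infinity is at $\tau=0$. A regular horizon is at $\tau=\infty$, where $B$, $C$ and $\phi$ converge and $\dot A\to-v<0$. Subscripts $0$ and $H$ denote values at these two ends. It follows that $e^X=v/(n\sinh v\tau)$ and, with $u=U+v\tau$,

$$
B=A+v\tau=\frac{u}{p+1},\qquad e^{nC}=\frac{2v\,e^{-u}}{n(1-e^{-2v\tau})}.\tag{7}
$$

For $p=0$ this defines $B$.

From now on lengths and gradients refer to the metric $du^2+k^2G$ on $\mathbb R\times\mathcal M$, and vectors at different $\tau$ are compared by parallel transport. Put $y=(u,\phi)$, $f=\frac12\ln(k^2V)$ and $h=u+f$. Then $\nabla h=(1,g)$, where $g=\nabla f$ has length $b=a/k$. The remaining equation is

$$
\ddot y=E\,\nabla h,\qquad E=e^{2h-2v\tau},\qquad y(0)=(0,\phi_0).\tag{8}
$$

The horizon is a regular singular point of Eq. (8). The usual contraction argument gives one local solution for each limit $y_H$, smooth in $e^{-2v\tau}$, $y_H$ and $v$. We write

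$$
P=-\dot y=\int_\tau^\infty E\,\nabla h\,d\tau'=z\,(1,w),\qquad c=1+|w|^2,\qquad s=\int_\tau^\infty z\,d\tau' .\tag{9}
$$

Thus $z>0$, and $w$ is a weighted average of $g$ that tends to $g_H$. The constraint and its integral are

$$
E=-\dot z=2vz+cz^2,\qquad \frac1z=e^{2v\tau}\left(\frac1{z_0}+\int_0^\tau e^{-2v\tau'}c\,d\tau'\right).\tag{10}
$$

Let $\Omega$ be the volume of the unit $(n+1)$-sphere. The temperature, and the entropy and ADM mass per unit volume, are given by

$$
TS=\frac{\Omega v}{8\pi},\qquad S=\frac\Omega4\Big(\frac{2v}n\Big)^{1+1/n}e^{2s_0/k^2},\qquad M=\frac\Omega{8\pi}\left[\frac{n+1}{n}\,v+\frac{2z_0}{k^2}\right].\tag{11}
$$

In terms of the radius $r_H$ of the horizon sphere, this implies

$$
S=\frac\Omega4\Big(\frac{4\pi T}{n}\Big)^p r_H^{D-2},\qquad n\,r_H^n=2v\,e^{s_0}.\tag{12}
$$

Our first inequality follows from Eq. (10) and $c\ge1$:

$$
s_0=\int_0^{z_0}\frac{dz}{2v+cz}\le\ln\Big(1+\frac{z_0}{2v}\Big),\qquad\text{so}\qquad n\,r_H^n\le 2v+z_0 .\tag{13}
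$$

Equality holds exactly when the scalars are constant. By Eqs. (11) and (12), $S/T^p$ is therefore bounded at bounded mass in every theory (1).

We turn to the heat capacity $C_Q=T\,dS/dT$ at fixed $Q^I$ and $\phi_0$. With $\chi_0=-v\,ds_0/dv$, Eq. (11) gives

$$
\frac{d\ln T}{d\ln v}=1-\frac{d\ln S}{d\ln v}=\frac{2\chi_0}{k^2}-\frac1n .\tag{14}
$$

Say that a solution has *no conjugate point* if no nonzero horizon-regular solution of the linearization of Eq. (8), at fixed $v$, vanishes at any $\tau\ge0$. Assume this. The map $y_H\mapsto y(\tau)$ is then locally invertible for every $\tau$. Since Eq. (8) is autonomous in $x=(U,\phi)$, both $s$ and $P$ become smooth functions of $(x,v)$ near the trajectory.

The scaling $U\to U+\epsilon$, $v\to e^\epsilon v$, $\tau\to e^{-\epsilon}\tau$ preserves $s$. Hence $\chi\equiv-v\,\partial_vs=\partial_Us$. For the solution starting at $x$, the action

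$$
\mathcal F=\frac12\int_0^\infty\big(|\dot y|^2+E\big)\,d\tau\tag{15}
$$

obeys $\nabla\mathcal F=P$ and $\partial_v\mathcal F=-\int\tau E\,d\tau=-s$. Therefore $\partial_vP=-\nabla s$. The $U$-component of this relation is the first law $dM=T\,dS$.

Let $\hat e$ be the unit vector along $U$, so that $\dot x=-P-v\hat e$. The identity $\dot s=-z$ and its $v$-derivative at fixed $x$ read

$$
\langle P+v\hat e,\nabla s\rangle=z,\qquad \dot\chi=v\big(|\nabla s|^2-2\chi\big).\tag{16}
$$

If $\chi_0>0$, the second equation shows that $\chi$ stays positive, and we may write $\nabla s=\chi\,(1,\omega)$. Put $\rho=\langle w,\omega\rangle$. The first equation in (16) gives the first relation below. Differentiating it with the help of Eqs. (10) and (16) gives the second:

$$
\frac1\chi=\frac vz+1+\rho,\qquad \dot\rho=-v\,|\omega-w|^2 .\tag{17}
$$

We claim that $\rho_0\ge b_H^2$. Otherwise $\Delta=b_H^2-\rho$ is positive and nondecreasing. Since $|w|\to b_H$, at large $\tau$ we have

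$$
|w|\,|\omega-w|\ge|w|^2-\rho\ge\Delta/2 .
$$

As $w$ is bounded, $\dot\Delta\ge\text{const}\cdot\Delta^2$ with a positive constant. Then $\Delta$ diverges at finite $\tau$, which contradicts smoothness. Thus

$$
\chi_0\le\frac{z_0}{v+(1+b_H^2)z_0}<\frac{1}{1+b_H^2},\tag{18}
$$

and this is trivially true if $\chi_0\le0$. The first inequality is an equality for a single exponential coupling.

By Eq. (14), $d\ln T/d\ln v<\nu(a_H)\le1$. Hence $S$ and $M$ increase with $v$, and

$$
C_Q>0\quad\Longrightarrow\quad a_H<a_c\quad\text{and}\quad \frac{C_Q}{S}>\bar d(a_H)\ge p .\tag{19}
$$

This is our second inequality. It holds at any distance from extremality and for any $G$ and $N$. For AdS black branes, an approximate relation between $S/C_Q$ and the horizon slope of a scalar potential was given by Gubser and Nellore [10].

To reach the extremal limit we assume from now on:

**(H)** $\mathcal M$ is complete, simply connected and of nonpositive sectional curvature, and $\ln V$ is convex along geodesics.

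A convexity condition on the potential was already used in Ref. [11]. Under (H), standard arguments give exactly one black brane for each $v>0$ and $\phi_0$. We recall them.

The functional (15) is finite on the constant curve. By completeness, the Arzelà–Ascoli theorem and lower semicontinuity, it has a minimizer with the given $y(0)$, and this solves Eq. (8). Finite action implies that $z=-\dot u=\int_\tau^\infty E\,d\tau'$ and that the conserved quantity $E-2vz-|\dot y|^2$ vanishes. Hence $\int_\tau^\infty|\dot y|^2d\tau'\le z\le z_0e^{-2v\tau}$. The curve therefore has finite length, and the horizon is regular.

For two solutions, the squared distance between them is convex in $\tau$, because the curvature is nonpositive and $e^{2h}$ is convex. It is also bounded and vanishes at $\tau=0$, so it vanishes identically.

A horizon-regular linearized solution $L$ with $L(\tau_1)=0$ satisfies

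$$
\int_{\tau_1}^\infty\Big[|\dot L|^2+2E\langle\nabla h,L\rangle^2+\langle L,\mathcal BL\rangle\Big]d\tau=0,\qquad \mathcal B=E\,\mathrm{Hess}f-\mathrm{Riem}(\cdot,\dot y)\dot y\ge0,
$$

so $L=0$. There is thus no conjugate point, the solution is smooth in $v$, and Eqs. (18) and (19) apply.

The scalars need not converge as $v\to0$, but we can control $|w|$. Equation (9) gives $z\dot w=E(w-g)$, and $\dot g=-z\,(\mathrm{Hess}f)\,w$. For $Y=z\langle w,g-w\rangle$ we find

$$
\dot Y=-E\,|g-w|^2-z^2\,\mathrm{Hess}f(w,w)\le0,\qquad \dot c=-\frac{2EY}{z^2}.\tag{20}
$$

Since $Y\to0$ at the horizon, $Y\ge0$. So $|w|$ decreases to $b_H\ge b_*=a_*/k$, and $-\dot f=z\langle g,w\rangle\ge z|w|^2$.

For any point $q\in\mathcal M$, convexity gives $f(\phi)\ge f(q)-b(q)\,\mathrm{dist}(\phi,q)$. The length of the scalar trajectory is $\int z|w|\,d\tau$. Combining these facts,

$$
\int_0^\tau z\,|w|\big(|w|-b(q)\big)\,d\tau'\le L_q\equiv f(\phi_0)-f(q)+b(q)\,\mathrm{dist}(\phi_0,q).
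$$

Because $|w|$ is nonincreasing and $\int_0^\tau z\,d\tau'=|u|$, we obtain

$$
b_*\le|w(\tau)|\le b(q)+\sqrt{L_q/|u(\tau)|}\,,\tag{21}
$$

where $L_q$ does not depend on $v$.

The choice $q=\phi_0$ gives $c\le c_1\equiv1+b(\phi_0)^2$. Since $E_0=k^2V(\phi_0)$ is fixed, Eq. (10) keeps $z_0$ between two positive constants as $v\to0$. It also gives

$$
|u(\tau)|\ge c_1^{-1}e^{-2v\tau}\ln(1+c_1z_0\tau).
$$

In particular $s_0=|u_H|\to\infty$. Now choose $q$ with $b(q)$ close to $b_*$, then a large $\tau$, then a small $v$, and use the monotonicity of $c$. We conclude that for every $\epsilon>0$ there is a $\tau_\epsilon$ such that, for all sufficiently small $v$,

$$
c_*\le c(\tau)\le c_*+\epsilon\quad\text{for }\tau\ge\tau_\epsilon,\qquad c_*=1+a_*^2/k^2 .\tag{22}
$$

At fixed $t=v\tau>0$, Eq. (10) then yields

$$
\frac zv\to\frac{\coth t-1}{c_*},\qquad \hat E\equiv\frac E{v^2}\to\frac1{c_*\sinh^2t},\tag{23}
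$$

together with the uniform bounds $z/v\le\coth t-1$ and $\hat E\le c_1/\sinh^2t$.

The heat capacity involves a derivative with respect to $v$, so a further estimate is needed. The field $K=\partial_vy$ is bounded, vanishes at $\tau=0$, and has $\dot K=O(\tau e^{-2v\tau})$. It obeys

$$
\ddot K=2EJ\,\nabla h+\mathcal BK,\qquad J=\langle\nabla h,K\rangle-\tau .\tag{24}
$$

The term $\mathcal BK$ has no $u$-component, so $\chi_0/v=K^u(\infty)=-2\int\tau EJ\,d\tau$. Pairing Eq. (24) with $K$ and integrating, we get

$$
\frac{\chi_0}v=\int_0^\infty\Big[|\dot K|^2+2EJ^2+\langle K,\mathcal BK\rangle\Big]d\tau .\tag{25}
$$

Introduce $m(t)=t\coth t-1$. It satisfies $0\le m\le t$, $m'\ge0$, $m'(\infty)=1$ and $m''=2m/\sinh^2t$. Put

$$
\tilde m=\frac{m(v\tau)}{v},\qquad Z=2\int_\tau^\infty\tilde mE\,\nabla h\,d\tau' .
$$

In Eq. (25) drop the last term and use $J^2\ge-2\tilde mJ-\tilde m^2$. After an integration by parts the terms containing $K$ are $|\dot K|^2-2\langle Z,\dot K\rangle$, which is at least $-|Z|^2$.

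Next, $Z=2\tilde mP+2\int_\tau^\infty\dot{\tilde m}P\,d\tau'$ and $|P|=z\sqrt c$. Since $c$ is nonincreasing, $|Z|\le2\sqrt c\int_\tau^\infty\tilde mE\,d\tau'$. Hence

$$
\chi_0\ge\int_0^\infty\left[2m(2t-m)\hat E-4c\Big(\int_t^\infty m\hat E\,dt'\Big)^2\right]dt .\tag{26}
$$

By Eqs. (22) and (23) and dominated convergence, the right-hand side tends to

$$
\frac1{c_*}\int_0^\infty\big[m''(2t-m)-(1-m')^2\big]dt=\frac1{c_*}\Big[(m'-1)(2t-m)+t-m\Big]_0^\infty=\frac1{c_*}.
$$

Equation (18) supplies the opposite bound $\chi_0<1/c_*$. Therefore $\chi_0\to1/c_*$, and Eq. (14) gives our main result:

$$
\boxed{\;\lim_{v\to0}\frac{d\ln T}{d\ln v}=\nu(a_*),\qquad \lim_{v\to0}\frac{C_Q}{S}=\bar d(a_*)=p+\frac{(D-2)^2a_*^2}{2(d-3)^2-(D-2)a_*^2}\;}\tag{27}
$$

The second formula is for $a_*\ne a_c$. Neither limit depends on $\phi_0$.

If $a_*<a_c$, the temperature tends to zero and $C_Q$ is positive near extremality. If $a_*\ge a_c$, then $d\ln T/d\ln v<\nu(a_H)\le0$, so $C_Q$ is negative at every mass. If $a_*>a_c$, the temperature diverges at extremality.

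We can now compute the critical exponents. Let $a_*<a_c$, exclude the case $p=a_*=0$, and write $\nu=\nu(a_*)\in(0,1)$ and $\bar d=\bar d(a_*)$. The notation $O\sim\varepsilon^r$ means $\ln|O|/\ln\varepsilon\to r$, which allows for slowly varying factors. The mass decreases to a limit $M_{\rm ext}>0$ as $v\to0$. Integrating $dM=T\,dS$ with Eqs. (11) and (27), we find

$$
\varepsilon_M\equiv M-M_{\rm ext}=\Big[\frac{\bar d}{\bar d+1}+o(1)\Big]TS,\qquad T\sim\varepsilon_M^{\nu},\qquad S\sim T^{\bar d}.\tag{28}
$$

These are the relations obeyed by thermal radiation in $\bar d$ spatial dimensions.

Let $Q$ be the overall scale of the charges, with their ratios fixed. The entropy is homogeneous of degree $1+1/n$ in $(M,Q)$, so

$$
\zeta_m\equiv\partial_M^2S=-\frac1{T^2C_Q},\qquad \varphi\equiv-\partial_QS=\frac1Q\Big[\frac MT-\frac{n+1}nS\Big],
$$

$$
\zeta_q\equiv\partial_Q^2S=\frac1{Q^2}\Big[M^2\zeta_m-\frac{2M}{nT}+\frac{n+1}{n^2}S\Big].
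$$

The first term dominates in each bracket, because $TS$ and $TC_Q$ tend to zero.

As in Ref. [2], define $\zeta_m\sim\varepsilon_M^{-\alpha}$, $\zeta_q\sim\varepsilon_M^{-\gamma}$ and $\varphi\sim\varepsilon_M^{\beta}$ at fixed $Q$. Let $\psi$, $\sigma$ and $\delta^{-1}$ be the corresponding exponents for the deviation $\varepsilon_Q$ of the charge at fixed $M$. We use $\varphi$ itself as the order parameter, since a regular inner horizon need not exist. Both deviations are comparable to that of $M/Q$, and so

$$
\alpha=\psi=\gamma=\sigma=\frac{\bar d+2}{\bar d+1},\qquad \beta=\delta^{-1}=-\frac1{\bar d+1}.\tag{29}
$$

They satisfy $\alpha+2\beta+\gamma=2$, $\beta(\delta-1)=\gamma$ and $\psi(\beta+\gamma)=\alpha$.

The remaining scaling laws involve the correlation length, which we now derive for $p\ge1$ and $a_*<a_c$. Take a massless, minimally coupled probe scalar and define its screening masses as in Ref. [12]. Impose a Dirichlet condition at a fixed $\tau_w>0$. This wall stays at finite radius as $v\to0$, and it removes the gapless continuum of the flat region.

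By Eqs. (7) and (11), a static spherical mode $\Psi(\tau)e^{-\kappa x^1}$ obeys

$$
-\frac{d^2\Psi}{dt^2}=\Big(\frac{\kappa}{2\pi T}\Big)^2W\Psi,\qquad W=\frac{e^{-2t}\,e^{-4s/k^2}}{(1-e^{-2t})^{2+2/n}},\qquad t>v\tau_w .\tag{30}
$$

Angular momentum and Matsubara frequency only add positive terms to the operator. The correlation length is therefore $\xi=1/\kappa_1$, where $\kappa_1<\kappa_2<\cdots$ are the positive values of $\kappa$ for which Eq. (30) has a bounded solution vanishing at the wall.

Equation (23) gives $s\to-c_*^{-1}\ln(1-e^{-2t})$, and hence

$$
W\to W_*=e^{-2t}(1-e^{-2t})^{2\nu-2}.\tag{31}
$$

We also need a uniform bound. For $t\ge1$ we have $W\le\text{const}\cdot e^{-2t}$. For smaller $t$, Eqs. (10) and (22) give

$$
\frac zv\ge\frac{e^{-2t}}{(c_*+\epsilon)(t+v\tau_2)},\qquad\text{so}\qquad s\ge-\frac{\ln(t+v\tau_2)+2}{c_*+\epsilon},
$$

with $\tau_2$ independent of $v$. On $v\tau_w\le t\le1$ we have $t+v\tau_2\le(1+\tau_2/\tau_w)\,t$. There $W\le\text{const}\cdot t^{2\nu_\epsilon-2}$, where $\nu_\epsilon=2/[k^2(c_*+\epsilon)]-1/n$ is positive for small $\epsilon$. Thus $tW$ has an integrable majorant independent of $v$.

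The numbers $(2\pi T/\kappa_j)^2$ are the eigenvalues of the kernel

$$
\sqrt{W(t)}\,\big[\min(t,t')-v\tau_w\big]\sqrt{W(t')},
$$

extended by zero to $(0,\infty)^2$. Its square is at most $tW(t)\,t'W(t')$. By dominated convergence the kernel converges in Hilbert–Schmidt norm, so every eigenvalue converges.

The limit is Eq. (30) with $W=W_*$ and $\Psi(0)=0$. Under the substitution $e^{-2t}=1-r^{\bar d+1}$ it becomes

$$
r^{\bar d}\,\partial_r\Big[r^{-\bar d}\big(1-r^{\bar d+1}\big)\partial_r\Psi\Big]+\hat\kappa^2\Psi=0,\qquad \hat\kappa=\frac{(\bar d+1)\,\kappa}{4\pi T}.\tag{32}
$$

This is the equation for the normalizable screening modes of the planar AdS$_{\bar d+2}$ black brane, continued to real $\bar d$. Denoting its eigenvalues by $\hat\kappa_j(\bar d)>0$, we have proved

$$
\lim_{v\to0}\frac{\kappa_j}{T}=\frac{4\pi\,\hat\kappa_j(\bar d)}{\bar d+1},\qquad \xi\sim\varepsilon_M^{-\nu}\sim\varepsilon_Q^{-\nu}.\tag{33}
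$$

The limit does not depend on the wall. The correlation-length exponent is $\nu=1/(\bar d+1)$, and the hyperscaling law $\nu\bar d=2-\alpha$ holds. The dimension defined by the scaling laws therefore coincides with those defined by the heat capacity and by the screening spectrum. If Fisher's exponent is defined by $\nu(2-\eta)=\gamma$, then $\eta=-\bar d$.

It remains to decide when the entropy has the world-volume form. At the horizon $E/z\to2v$ and $Ee^{2v\tau}\to k^2V_He^{-2s_0}$. Equations (10), (12) and (22) then give

$$
n^2r_H^{2n}=k^2V_H\Big(\frac{2v}{z_0}+2\int_0^\infty e^{-2t}c\,dt\Big)=\big[k^2+a_*^2+o(1)\big]V_H .\tag{34}
$$

For any $q\in\mathcal M$ put $\ell=\frac12\mathrm{dist}(\phi,q)^2$. The convexity of $\ell$ and $f$, and the decrease of $f$ along the trajectory, imply

$$
\ddot\ell\ge E\langle\nabla\ell,g\rangle\ge E\,[f(\phi)-f(q)]\ge E\,[f_H-f(q)].
$$

Integrating twice gives $f_H\le f(q)+\ell_0/s_0$. Since $s_0\to\infty$, we obtain $V_H\to\inf V$. Moreover $f_0-f_H\ge b_*^2s_0$, so $\inf V>0$ forces $a_*=0$. Equation (12) now yields, for every theory satisfying (H),

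$$
\lim_{v\to0}\frac S{T^p}=\frac\Omega4\Big(\frac{4\pi}n\Big)^p\Big(\frac{k^2\inf V}{n^2}\Big)^{(D-2)/2n}.\tag{35}
$$

This extends the attractor formula [8] to potentials that have no minimum.

Finally we evaluate $a_*$ in two classes of theories. We use a known fact [13]: under (H), $a_*$ is the largest asymptotic rate of decrease of $\frac12\ln V$ per unit $G$-length along geodesic rays from a fixed point, and it is zero if no such rate is positive.

First take flat $\mathcal M$ and $V=\sum_IQ_I^2\,e^{-2\vec a_I\cdot\vec\phi}$. A sum of exponentials is log-convex, so (H) holds. The rate along a unit vector $\vec e$ is the minimum of $\vec a_I\cdot\vec e$ over the nonzero charges. Maximizing over $\vec e$ gives

$$
a_*=\mathrm{dist}\big(0,\ \mathrm{conv}\{\vec a_I:\ Q_I\ne0\}\big).\tag{36}
$$

For D$p$-branes this reproduces $\bar d=(9-p)/(5-p)$. For $j$ charges with $\vec a_I\cdot\vec a_J=4\delta_{IJ}-k^2$ it gives the familiar $k^2+a_*^2=4/j$ [1,4].

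No integrability is required, however. Consider a four-dimensional black hole with two charges whose dilaton vectors have length $\lambda$ and an arbitrary relative angle $\vartheta$. Then $a_*=\lambda\cos(\vartheta/2)$ and $\bar d=2a_*^2/(1-a_*^2)$. A branch with $C_Q>0$ exists exactly when $\lambda\cos(\vartheta/2)<1$.

Second, take a symmetric coset $\mathcal G/\mathcal K$ of noncompact type, with $V=|\mathcal V(\phi)Q|^2$ and $\mathcal V$ the coset representative. A $\mathcal G$-transformation brings any geodesic into the Cartan subspace, where $V$ is a sum of exponentials of the restricted weights. So (H) holds, with all axions included. The rays from the origin are $\mathcal K$-rotations of Cartan rays. Hence $a_*$ is the maximum of the distance (36) over all $\mathcal K$-rotations of $Q$, with the weights in the role of the $\vec a_I$. This is Kempf's measure of instability of the charge vector [14]. It is constant on duality orbits and takes only finitely many values in each theory.

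Equation (35) shows that a finite dilaton on the extremal horizon is not necessary for the world-volume law. For example,

$$
V=Q_1^2e^{-2\lambda\phi^1}+Q_2^2e^{2\lambda\phi^1}+Q_3^2e^{-2\lambda\phi^2},\qquad \lambda>0,\quad Q_1Q_2Q_3\neq0,
$$

has the unattained infimum $2|Q_1Q_2|$. Here $\phi^2_H\to\infty$, and yet $S/T^p$ has a finite nonzero limit.

At $p=0$ the same example shows why Eq. (29) excludes $p=a_*=0$. Equation (9) gives $0<\dot\phi^2\le\text{const}\cdot z\,e^{-2\lambda\phi^2}$. So $e^{2\lambda\phi_H^2}\le\text{const}\cdot s_0$ and $a_H\ge\text{const}/s_0$ near extremality. Equations (13) and (19) then give $C_Q\ge\text{const}/(\ln T)^2$, although the extremal area is nonzero. The linear heat capacity that underlies the exponent $\alpha=3/2$ of Refs. [2,6] is thus lost. Anomalous power laws of a different origin are known in AdS [15].

Our conclusions are as follows.

1. In every theory (1), the entropy obeys the bound (12)–(13), which is saturated only when the scalars are constant. Every branch with positive heat capacity and no conjugate point has $C_Q/S>\bar d(a_H)\ge p$.
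2. Under (H), a branch with positive heat capacity exists if and only if $a_*<a_c$. The effective spatial dimension is then given by Eq. (27), and, unless $p=a_*=0$, the critical exponents by Eq. (29). The values $\bar d=p$ and $\bar d(a)$ of Refs. [2,3] are the cases of constant slope.
3. Under (H), for $p\ge1$ and $a_*<a_c$, the probe correlation length is asymptotically proportional to $1/T$, with the coefficient of an AdS$_{\bar d+2}$ black brane.
4. Under (H), $S/T^p$ has a nonzero extremal limit if and only if $\inf V>0$, whether or not the scalars remain finite.

These statements concern the classical two-derivative theory, and the correlation length is that of a probe field. For $p=a_*=0$ we have found the limiting entropy, but not the subleading term that fixes the exponents. Some hypothesis like (H) is needed for Eq. (27), since otherwise a critical point of $V$ in a region that the solution never visits would change $a_*$. For moduli spaces that violate (H), only the first conclusion is established here.
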